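# Sharp Thresholds for Support Recovery with Probabilistic Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In support recovery, one seeks the $k$ variables, out of $p$, on which a sequence of observations depends. Scarlett and Cevher gave achievability and converse bounds for general observation models with i.i.d. measurement matrices. These bounds can differ when $k$ grows polynomially with $p$ or when a fraction of errors is allowed, and the gaps have since been closed only for particular models. We give matching bounds for general models throughout the regime $k=o(p)$, under a moment condition that holds for every fixed finite output alphabet and for Gaussian noise at bounded signal-to-noise ratio. For exact recovery, we find a single-letter threshold, with a strong converse, for every model that is symmetric in the relevant variables and has non-vanishing mutual information. For partial recovery, we allow random unknown coefficients, and show that the threshold is determined by the convex minorant of a mutual information profile. Applications include Bernoulli group testing with an arbitrary test channel, and the linear, 1-bit and logistic models.

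## I. Introduction

Support recovery is the task of identifying a small set $S\subseteq\{1,\dots,p\}$ of relevant variables from $n$ observations. It underlies group testing, compressive sensing and variable selection. These problems can be treated together through the probabilistic model
$$Y\sim W(\,\cdot\mid X_S,\beta),\tag{1}$$
where $X$ is a measurement vector, $X_S$ is its restriction to $S$, and $\beta$ contains the $k=|S|$ non-zero coefficients. We ask how many i.i.d. measurements are needed, including the constant factor, when computation is unrestricted. Three examples will be used throughout.

*Linear model.* Here $Y=\langle X_S,\beta\rangle+\zeta$, with standard Gaussian noise $\zeta$.

*Quantized and generalized linear models.* Here $Y$ takes finitely many values, with probabilities depending on $\langle X_S,\beta\rangle$. Examples are logistic regression and the 1-bit model $Y=\operatorname{sign}(\langle X_S,\beta\rangle+\zeta)$.

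*Group testing.* Here $X$ is binary, and the law of $Y$ depends on the number $\sum_{i\in S}X_i$ of defective items tested. This includes asymmetric noise, dilution and threshold tests.

### A. Previous Work and Contributions

Scarlett and Cevher [1] bounded the error probability under (1) using tail probabilities of information densities. Atia, Aksoylar and Saligrama [2], [3] instead used Gallager's bound. These general results are sharp in several very sparse regimes, but they do not determine the threshold for a general model when $k=\Theta(p^\theta)$.

For exact recovery, later progress has been model-specific. Aldridge [4] completed the picture for noiseless Bernoulli group testing. Scarlett and Johnson [5] settled one-sided noise for part of the parameter range. The closest result to ours is that of Chen and Scarlett [6], who settled symmetric noise for all $\theta\in(0,1)$ and raised the extension to asymmetric noise. There are also sharp results for constant-column designs [7], [8], which are not i.i.d. and lie outside our scope. In Gaussian problems, the quantity $(\sqrt{\log k}+\sqrt{\log p})^2$ is familiar from variable selection in the sequence model [9]. See [10] for linear regression and [11] for generalized linear models.

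For partial recovery with Gaussian coefficients, the bounds of [1, Cors. 2 and 5] do not match. The regime $k=\Theta(p)$ was studied earlier in [12]. All-or-nothing transitions are known for several models with equal coefficients [13], [14]. Luneau, Barbier and Macris [15] found the limiting mean square error of generalized linear models for finitely supported priors and $\theta>8/9$, through a variational problem of the kind that appears below. Lee, Pernice, Rajaraman and Zadik [16] proved an analogous min–max formula for planted subgraphs.

**High-level contributions.**

1. Theorem 1 gives the exact recovery threshold for general symmetric models and all $k=o(p)$. The model may vary arbitrarily with $p$, subject to a moment bound and a lower bound on the mutual information.
2. Theorem 2 gives matching bounds for partial recovery with random coefficients, for all $k\to\infty$ with $k=o(p)$.
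3. Both converses give conditions under which the error probability tends to one. Neither theorem needs a model-specific concentration inequality.

**Contributions for specific models.** Table I lists the resulting thresholds. To our knowledge they are new, apart from the cases of group testing covered by [1], [4]–[6].

| Model | Recovery | Threshold on $n$ |
|---|---|---|
| Bernoulli group testing, any test channel (Cor. 1) | Exact, $k=\Theta(p^\theta)$ | $k\log p\,\max\big\{\frac{1-\theta}{I},\ \inf_\lambda\frac{\theta+\lambda(1-\theta)}{\Gamma(\lambda)}\big\}$ |
| Linear, 1-bit, logistic; equal coefficients (Cor. 2) | Exact, $k=\Theta(p^\theta)$ | $k\log p\,\max\big\{\frac{1-\theta}{I},\ \frac{2(1+\sqrt\theta)^2}{\mathcal J}\big\}$ |
| Linear, 1-bit; Gaussian coefficients (Cor. 3) | Error fraction $\alpha^*$ | $k\log\frac pk\,\big/\check f'(\alpha^*)$ |

*Table I. Thresholds for specific models. The symbols are defined in Section IV.*

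### B. Structure of the Paper

Section II describes the model. Section III states the general results, and Section IV applies them. The main proofs are in Section V, and Section VI concludes. Auxiliary proofs are in the appendices.

### C. Notation

Logarithms are natural unless a base is shown. Bold symbols collect all $n$ measurements, and a superscript $(t)$ selects one of them. We write $H_2$ for the binary entropy function, $Q$ for the Gaussian tail function, and
$$L=\log\frac pk,\qquad \Lambda_\ell=\log\frac p\ell=L+\log\frac k\ell .$$
The letter $C$ denotes a constant that may change between occurrences but does not depend on $p$ or $\ell$. Estimates are for sufficiently large $p$. Since $\Lambda_\ell\ge L\to\infty$, the $o(\cdot)$ terms below are uniform in $\ell$.

## II. Problem Setup

### A. Model and Assumptions

We use the model of [1], in which all distributions may depend on $p$.

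**[A1]** The support $S$ is uniform over the $k$-subsets of $\{1,\dots,p\}$, with $k=o(p)$. The matrix $\mathbf X$ has i.i.d. entries with law $P_X$. The vector $\beta\in\mathbb R^k$ has a permutation-invariant law. These three objects are independent.

**[A2]** The observations are conditionally independent and follow (1). Here $W$ is a density with respect to a $\sigma$-finite measure, and is invariant under a common permutation of $X_S$ and $\beta$. The decoder knows the model and observes $(\mathbf X,\mathbf Y)$.

We add one moment condition. Let $\imath=\log\big(W(Y|X_S,\beta)/P_{Y|\beta}(Y|\beta)\big)$.

**[A3]** There are constants $a\in(0,1]$ and $C_0$ such that $\mathbb E[e^{a\imath}\mid\beta]\le C_0$ with probability tending to one.

For a finite output alphabet $\mathcal Y$, we have $\mathbb E[e^{\imath}\mid\beta]\le|\mathcal Y|$. For the linear model with $P_X=N(0,1)$, we have $\mathbb E[e^{\imath}\mid\beta]=1+\|\beta\|^2$; see (18).

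The error probabilities for exact and partial recovery are
$$P_e=\mathbb P[\hat S\ne S],\qquad P_e(d)=\mathbb P\big[|S\setminus\hat S|>d\ \text{ or }\ |\hat S\setminus S|>d\big].$$
We call $n^*$ a *sharp threshold* if, for every fixed $\eta\in(0,1)$, some decoder has vanishing error probability when $n\ge(1+\eta)n^*$, and every decoder has error probability tending to one when $n\le(1-\eta)n^*$.

The model is *symmetric* if $\beta$ is deterministic. In that case we omit $\beta$, and $W(y|x_1,\dots,x_k)$ is symmetric in $x_1,\dots,x_k$.

### B. Information-Theoretic Definitions

For these definitions, take $S=s=\{1,\dots,k\}$. For $T\subseteq s$, set
$$I_T(b)=I(X_T;Y\mid X_{s\setminus T},\beta=b).$$

For a symmetric model, let $Z_m=(Y,X_{m+1},\dots,X_k)$. This is what remains of one measurement when $m$ relevant variables are hidden. Let $W_m$ be $W$ averaged over its first $m$ inputs. For $z=(y,x_{m+1},\dots,x_k)$, define
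$$r_m(x,z)=\frac{W_{m-1}(y|x,x_{m+1},\dots,x_k)}{W_m(y|x_{m+1},\dots,x_k)},$$
with $r_m=1$ if the denominator vanishes. Thus $r_m(\cdot,z)$ is the density, relative to $P_X$, of any one hidden variable given $Z_m=z$. Put
$$\jmath_m=\log r_m(X_m,Z_m),\quad \imath_\ell=\sum_{m\le\ell}\jmath_m,\quad J_m=\mathbb E\jmath_m,\quad I_\ell=\mathbb E\imath_\ell .$$
The variable $\imath_\ell$ is the information density used in [1] for $\ell$ support errors, and $I_\ell=I_T$ whenever $|T|=\ell$. We write $\imath^n_\ell$ for a sum of $n$ independent copies of $\imath_\ell$. Finally, for $0<\lambda<1$, define
$$\psi_m(\lambda)=1-\mathbb E e^{-\lambda\jmath_m},\qquad \Psi_\ell(\lambda)=\sum_{m\le\ell}\psi_m(\lambda).$$

## III. General Achievability and Converse Bounds

### A. Exact Recovery

**Theorem 1.** *Consider a symmetric model satisfying [A1]–[A3], with $I_k\ge c_0$ for some constant $c_0>0$. Then exact recovery has the sharp threshold*
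$$n^*=\max_{1\le\ell\le k}n_\ell,\qquad n_\ell=\inf_{0<\lambda<1}\frac{\ell\log\frac k\ell+\lambda\,\ell\log\frac pk}{\Psi_\ell(\lambda)}.\tag{2}$$

*Proof.* See Sections V-B and V-C.

The term $n_k=kL/I_k$ is the usual mutual information bound. Informally, $n>n_\ell$ is a Chernoff condition for all $\binom k\ell$ subsets of size $\ell$ of the support to have information density above $\ell L$. In comparison, the achievability bound [1, Thm. 1] requires the higher level $\log\binom{p-k}{\ell}+2\log\binom k\ell$, while the converse [1, Thm. 2] examines only one subset. Theorem 1 improves both sides.

### B. Techniques for Applying Theorem 1

In many models, (2) reduces to two terms.

**Proposition 1.** *In the setting of Theorem 1, let $k=\Theta(p^\theta)$ with $\theta\in(0,1)$. Suppose that $I_k\to I$ and $\psi_1(1/2)=O(1/k)$. Suppose also that $k\psi_m(\lambda)\to\Gamma(\lambda)>0$ for each $\lambda\in(0,1)$, whenever $m\to\infty$ and $m=o(k)$. Then*
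$$n^*\sim k\log p\cdot\max\Big\{\frac{1-\theta}{I},\ \inf_{0<\lambda<1}\frac{\theta+\lambda(1-\theta)}{\Gamma(\lambda)}\Big\}.\tag{3}$$

*Proof.* See Appendix B.

### C. Partial Recovery

We now allow $\beta$ to be random. Let $f_b(\ell)=\min_{|T|=\ell}I_T(b)$. For an integer $0\le d<k$, define
$$\sigma_b(d)=\min_{d<\ell\le k}\ \max_{0\le\ell'\le d}\ \frac{f_b(\ell)-f_b(\ell')}{\ell-\ell'}.\tag{4}$$
This is the slope on $[d,d+1]$ of the greatest convex minorant of $f_b$.

**Theorem 2.** *Assume [A1]–[A3], $k\to\infty$ and $n=O(kL)$. Fix $\epsilon,\eta\in(0,1)$, and let $d$ depend arbitrarily on $p$.*

*(i) If $I(\beta;\mathbf Y|\mathbf X_s)=o(kL)$, then some decoder satisfies*
$$P_e(d+\epsilon k)\le\mathbb P\big[n\sigma_\beta(d)<(1+\eta)L\big]+o(1).$$

*(ii) Every decoder satisfies*
$$P_e(d-\epsilon k)\ge\mathbb P\big[n\sigma_\beta(d)\le(1-\eta)L\big]-o(1).$$

*Proof.* See Section V-D.

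The condition in (i) plays the role of the remainder term $\gamma$ in [1]. The sufficient condition of [1, Thm. 5] corresponds to keeping only $\ell'=0$ in (4).

## IV. Applications to Specific Models

### A. Group Testing with an Arbitrary Test Channel

Let $P_X=\mathrm{Bernoulli}(\nu/k)$ for a fixed $\nu>0$. Suppose that a test containing $j$ defectives has outcome law $q_j$. Here $q_0,q_1,\dots$ are fixed distributions on a finite set, not all equal.

**Corollary 1.** *For $k=\Theta(p^\theta)$ with $\theta\in(0,1)$, exact recovery has the sharp threshold (3). Here $I$ is the mutual information of the channel $j\mapsto q_j$ with a $\mathrm{Poisson}(\nu)$ input, and*
$$\Gamma(\lambda)=\nu\sum_{j\ge0}\frac{e^{-\nu}\nu^j}{j!}\Big(1-\sum_yq_j(y)^\lambda q_{j+1}(y)^{1-\lambda}\Big).$$

*Proof.* See Appendix B.

With false positive probability $\rho_0$ and false negative probability $\rho_1$, this gives
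$$\Gamma(\lambda)=\nu e^{-\nu}\big(1-(1-\rho_0)^\lambda\rho_1^{1-\lambda}-\rho_0^\lambda(1-\rho_1)^{1-\lambda}\big).$$
The case $\rho_0=\rho_1$ is the Bernoulli threshold of [6], written with a single optimization variable. The other cases give the asymmetric extension raised there, for the Bernoulli design. For noiseless tests that are positive when at least $t$ defectives are present, $\Gamma$ is the constant $\nu^te^{-\nu}/(t-1)!$.

### B. Linear, 1-bit and Logistic Models with Equal Coefficients

Let $P_X=N(0,1)$ and $G=k^{-1/2}\sum_{i\in S}X_i$. We consider two cases.

- The linear model $Y=\sqrt c\,G+\zeta$, with $c>0$ fixed. Here we set $\mathcal J=c$.
- A fixed law $Y\sim q(\cdot|G)$ on a finite set, with $q(y|\cdot)$ positive and continuously differentiable. We assume that the Fisher information $\sum_yq'(y|g)^2/q(y|g)$ is bounded and not identically zero, and let $\mathcal J$ be its mean at $g=G$.

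The second case includes the logistic model and the noisy 1-bit model.

**Corollary 2.** *For $k=\Theta(p^\theta)$ with $\theta\in(0,1)$, exact recovery has the sharp threshold*
$$k\log p\cdot\max\Big\{\frac{1-\theta}{I(G;Y)},\ \frac{2(1+\sqrt\theta)^2}{\mathcal J}\Big\}.$$

*Proof.* See Appendix B.

For the linear model, $I(G;Y)=\frac12\log(1+c)$. The converse in [1, Cor. 1] lacks the factor $(1+\sqrt\theta)^2$, and the achievability part of that corollary does not cover this scaling.

### C. Gaussian Coefficients and Partial Recovery

Consider the linear or 1-bit model with $P_X=N(0,1)$ and with $\beta$ i.i.d. $N(0,c/k)$, where $c>0$ is fixed. By [1, Sec. IV-A and Prop. 4], we have $I_T(b)=F(\|b_T\|^2,\|b\|^2)$. For the linear model, $F(v,w)=\frac12\log(1+v)$. For the 1-bit model,
$$F(v,w)=\mathbb E\Big[H_2\Big(Q\Big(G\sqrt{\tfrac{w-v}{1+v}}\Big)\Big)-H_2\big(Q(G\sqrt w)\big)\Big],\qquad G\sim N(0,1).$$
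Let $g(\alpha)$ be the integral over $[0,\alpha]$ of the quantile function of $G^2$. Set $f(\alpha)=F(cg(\alpha),c)$, and let $\check f$ be the greatest convex minorant of $f$ on $[0,1]$.

**Corollary 3.** *Let $k\to\infty$, $k=o(p)$ and $\alpha^*\in(0,1)$. Then $P_e(\lfloor\alpha^*k\rfloor)$ has the sharp threshold $kL/\check f'(\alpha^*)$.*

*Proof.* Extra measurements can be discarded, so we may assume $n=O(kL)$. Assumption [A3] holds since $\|\beta\|^2\to c$ in probability. By [1, Prop. 2] and data processing, $I(\beta;\mathbf Y|\mathbf X_s)\le\frac k2\log(1+nc/k)=o(kL)$.

The sum of the $\lfloor\alpha k\rfloor$ smallest values of $\beta_i^2$ converges to $cg(\alpha)$ [1, Prop. 3]. Since $F$ is continuous, and increasing in $v$, we obtain $f_\beta(\lfloor\alpha k\rfloor)\to f(\alpha)$ in probability. The convergence is uniform in $\alpha$ by monotonicity, so the convex minorants also converge uniformly.

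The function $f$ is differentiable on $(0,1)$. Hence so is $\check f$, which near each point is either affine or touched from above by $f$. By convexity, $\check f'$ is continuous there. It is positive because $f(0)=0$ and $f>0$ on $(0,1]$. Thus $k\sigma_\beta(\lfloor\alpha k\rfloor)\to\check f'(\alpha)$ in probability. Apply Theorem 2 with $d=\lfloor(\alpha^*\mp2\epsilon)k\rfloor$ and $\epsilon$ small. ∎

The sufficient and necessary coefficients of $kL$ in [1, Cors. 2 and 5] are $\max_{\alpha\ge\alpha^*}\alpha/f(\alpha)$ and $\max_{\alpha\ge\alpha^*}(\alpha-\alpha^*)/f(\alpha)$. Near zero, $f(\alpha)$ is asymptotically proportional to $\alpha^3$. As $\alpha^*\to0$, these coefficients are therefore asymptotic to $3$ and $4/9$ times the true one, so neither is tight.

## V. Proofs of General Bounds

### A. Preliminary Lemmas

The following three lemmas are proved in Appendix A.

**Lemma 1.** *Condition on a value of $\beta$ satisfying the bound in [A3]. For disjoint $U,V\subseteq s$, the information density $\imath'=\log\frac{P(Y|X_U,X_V)}{P(Y|X_V)}$ satisfies $\mathbb Ee^{-\imath'}\le1$ and $\mathbb Ee^{a|\imath'|/2}\le C_0+1$.*

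For a symmetric model, define
$$u_{m,\lambda}(z)=1-\int r_m(x,z)^{1-\lambda}\,dP_X(x)\in[0,1],$$
so that $\psi_m(\lambda)=\mathbb Eu_{m,\lambda}(Z_m)$.

**Lemma 2.** *The following hold in the setting of Theorem 1.*

*(a) Both $J_m$ and $\psi_m(\lambda)$ are non-increasing in $m$. The function $\psi_m$ is concave, and $0\le\psi_m(\lambda)\le\lambda J_m$.*

*(b) For $\lambda\le\frac12$, we have $1-\mathbb Ee^{-\lambda\imath_k}\ge\lambda(I_k-C\lambda)$. Moreover, $I_\ell\le C\Lambda_\ell(1-\mathbb Ee^{-\imath_\ell/2})$.*

*(c) We have $1-\mathbb Ee^{-\lambda\imath_\ell}\le\kappa(\lambda)\Psi_\ell(\lambda)$, where $\kappa(\lambda)=\lambda^{-2\lambda/(1-\lambda)}/(1-\lambda)$.*

*(d) We have $u_{m,\lambda}(Z_m)\le K_m/m$ for all $\lambda$, where $K_m=\mathbb E[\imath_m|Z_m]\ge0$ satisfies $\mathbb Ee^{aK_m/2}\le C$.*

*(e) We have $n_k=kL/I_k$ and $n_\ell\le Ck\Lambda_\ell$. For each $\eta>0$ there is $\epsilon_0>0$ such that $n_\ell\le(1+\eta)n_k$ whenever $\log\frac k\ell\le\epsilon_0\Lambda_\ell$.*

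By (a), the ratios $I_\ell/\ell$ and $\Psi_\ell/\ell$ are non-increasing in $\ell$. We will also use three facts about a non-negative concave function $\phi$ on $(0,1)$. For $0<\epsilon<\frac12$,
$$\phi(\lambda)\le2\phi(\tfrac12),\qquad \phi\big(\epsilon+(1-2\epsilon)\lambda\big)\ge(1-2\epsilon)\phi(\lambda),\qquad\min_{[\epsilon,1-\epsilon]}\phi\ge2\epsilon\,\phi(\tfrac12).\tag{5}$$

The next lemma is Gallager's bound, as used in [2], [3], together with a comparison between different values of $\ell$.

**Lemma 3.** *Consider a symmetric model and $\rho\in(0,1]$. The probability that some $k$-set $S'$ with $|S'\setminus S|=\ell$ has likelihood at least that of $S$ is at most $\binom k\ell\binom p\ell^\rho e^{-nd_\ell}$, where*
$$d_\ell\ge\max\Big\{1-\mathbb Ee^{-\rho\imath_\ell},\ \frac\ell k\big(1-\mathbb Ee^{-\rho\imath_k}\big)\Big\}.$$

### B. Proof of Theorem 1: Achievability

As in [6], we combine likelihood comparisons with threshold tests. Our tests deliberately hide some of the relevant variables. A test of $\ell$ incorrect variables then depends very little on which $\ell$ correct variables they replace, and this saves a factor $\binom k\ell$ in the union bound.

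Let $n\ge(1+\eta)n^*$. Choose a constant $\rho\le\frac12$ such that $(1+\eta)(I_k-C\rho)\ge(1+\eta/2)I_k$, with $C$ from Lemma 2(b). Set $\epsilon_0=\rho\eta/16$. Writing $\Lambda=\Lambda_\ell$, we divide the values $\ell\in\{1,\dots,k\}$ into three classes:

1. $\log\frac k\ell\le\epsilon_0\Lambda$;
2. $\log\frac k\ell>\epsilon_0\Lambda$ and $nI_\ell\ge\ell\Lambda^3$;
3. $\log\frac k\ell>\epsilon_0\Lambda$ and $nI_\ell<\ell\Lambda^3$.

**Step 1: Classes 1 and 2.** In class 1 we have $\log\frac k\ell\le2\epsilon_0L$. Since $n\ge(1+\eta)kL/I_k$, Lemma 2(b) shows that the logarithm of the bound in Lemma 3 is at most
$$\ell\Big[2+2\log\frac k\ell+\rho L-\rho(1+\eta/2)L\Big]\le\ell\,(2-\rho\eta L/4).$$
In class 2 we use Lemma 3 with parameter $\frac12$. Lemma 2(b) gives $nd_\ell\ge\ell\Lambda^2/C$, whereas $\log\big[\binom k\ell\binom p\ell\big]\le2\ell(\Lambda+1)$. In both classes the bound is $e^{-\Omega(\ell L)}$.

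**Step 2: Choosing how many variables to hide.** Fix $\ell$ in class 3. Let $\epsilon\le\epsilon_0/3$ be a small constant, and set
$$M=\lceil e^{\epsilon\Lambda}\rceil,\qquad\delta=I_\ell/M,\qquad\ell'=M^2\ell\le\ell e^{3\epsilon\Lambda}\le k.$$
Every fixed power of $\Lambda$ is $o(M)$, and $n\delta\le\ell\Lambda^3/M$.

The differences $J_{m-\ell}-J_m$ for $m\in\{(M+1)\ell,(M+2)\ell,\dots,2M\ell\}$ sum to at most $J_{M\ell}\le I_\ell/\ell$. We can therefore choose such an $m$ with
$$\ell(J_{m-\ell}-J_m)\le\delta.\tag{6}$$
This is the pigeonhole argument behind the pinning lemma [18].

Since $n\ge(1+\eta)n_{\ell'}$, there is $\lambda_0\in(0,1)$ such that
$$n\Psi_{\ell'}(\lambda_0)\ge(1+\eta/2)\,\ell'\Big(\log\frac k{\ell'}+\lambda_0L\Big).$$
Lemma 2(a) gives $\Psi_{\ell'}\le I_m+\ell'\psi_m$ and $nI_m/\ell'\le2\Lambda^3/M=o(1)$. Define
$$\lambda=\epsilon+(1-2\epsilon)\lambda_0,\qquad\Lambda'=\log\frac k\ell+\lambda L\in[\epsilon_0\Lambda,\Lambda],\qquad\xi=\frac{\eta\epsilon_0}{12}.$$
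By (5), if $\epsilon$ is small enough in terms of $\eta$ and $\epsilon_0$, then
$$n\psi_m(\lambda)\ge(1-2\epsilon)(1+\eta/2)(\Lambda'-4\epsilon\Lambda)-o(1)\ge\Lambda'+3\xi\Lambda.\tag{7}$$

**Step 3: Single-measurement estimates.** Define
$$R(x_1,\dots,x_\ell,z)=\prod_{i\le\ell}r_m(x_i,z),\qquad\bar R=\min\{\max\{R,1/\Lambda\},\Lambda\}.$$
Let $\mathbb E_1$ denote expectation under the true law of $(X_1,\dots,X_\ell,Z_m)$. Let $\mathbb E_0$ denote expectation when $X_1,\dots,X_\ell$ are instead i.i.d. $P_X$ and independent of $Z_m$. Then $\mathbb E_0R=1$. We claim that
$$\max\big\{\mathbb E_0\bar R^{1-\lambda},\ \mathbb E_1\bar R^{-\lambda}\big\}^n\le e^{-\ell(\Lambda'+2\xi\Lambda)}.\tag{8}$$

Put $u=u_{m,\lambda}(Z_m)$ and $\chi=1-\mathbb E_0R^{1-\lambda}=1-\mathbb E(1-u)^\ell$. Lemma 2(d) gives $\ell u\le K_m/M$, and hence
$$\chi\ge\ell\psi_m(\lambda)-\ell^2\mathbb Eu^2\ge\Big(1-\frac{\Lambda^2}M\Big)\ell\psi_m(\lambda)-\mathbb E\big[K_m^2\mathbf 1\{K_m>\Lambda^2\}\big].$$
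The last expectation is at most $Ce^{-a\Lambda^2/4}$. Also $n\le C\ell\Lambda^3e^\Lambda$, because $I_\ell\ge c_0\ell/k\ge c_0e^{-\Lambda}$. Thus (7) yields
$$n\chi\ge\ell\big(\Lambda'+3\xi\Lambda-o(\Lambda)\big),\qquad\text{and in particular}\quad\delta\le\chi\Lambda^3/M.\tag{9}$$

We next account for clipping. Let $h=\mathbb E_0(\sqrt R-1)^2$. Applying (5) to $\lambda\mapsto1-\mathbb E_0R^{1-\lambda}$ gives $h\le\chi/\epsilon$. We have
$$\bar R^{1-\lambda}\le R^{1-\lambda}+\Lambda^{-\epsilon}\mathbf 1\{R<1/\Lambda\},\qquad R\bar R^{-\lambda}\le R^{1-\lambda}+\Lambda^{-\epsilon}R\,\mathbf 1\{R>\Lambda\}.$$
Each added term is at most $4\Lambda^{-\epsilon}(\sqrt R-1)^2$. Hence both $\mathbb E_0\bar R^{1-\lambda}$ and $\mathbb E_0[R\bar R^{-\lambda}]$ are at most $1-\chi+o(\chi)$.

It remains to pass to the true law. Let $R^\circ$ be its density relative to the law underlying $\mathbb E_0$. Squared Hellinger distance is at most relative entropy, so (6) gives
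$$\mathbb E_0(\sqrt{R^\circ}-\sqrt R)^2\le\mathbb E_1\log\frac{R^\circ}R=\sum_{i=m-\ell+1}^mJ_i-\ell J_m\le\delta.$$
The function $v=\bar R^{-\lambda}-1$ satisfies $|v|\le\Lambda$ and $Rv^2\le C\Lambda^2(\sqrt R-1)^2$. The second bound follows by treating $R\in[\frac14,4]$ and its complement separately. Now write
$$R^\circ-R=(\sqrt{R^\circ}-\sqrt R)^2+2\sqrt R\,(\sqrt{R^\circ}-\sqrt R).$$
By the Cauchy–Schwarz inequality and (9),
$$\mathbb E_1\bar R^{-\lambda}-\mathbb E_0[R\bar R^{-\lambda}]=\mathbb E_0[(R^\circ-R)v]\le\Lambda\delta+C\Lambda\sqrt{h\delta}=o(\chi).$$
Together with (9), this proves (8).

**Step 4: The decoder.** For each $\ell$ in class 3, use the corresponding $m$ and $\bar R$. For disjoint sets with $|T|=\ell$ and $|B|=k-m$, put
$$\Xi(T,B)=\sum_{t=1}^n\log\bar R\big(X_T^{(t)},(Y^{(t)},X_B^{(t)})\big).$$
Let $B(V)$ denote the $k-m$ smallest elements of a set $V$. Call a $k$-set $S'$ *admissible* if
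$$\Xi\big(T,B(S'\setminus T)\big)>|T|L$$
for every $T\subseteq S'$ whose size is in class 3. The decoder returns an admissible set of largest likelihood, if one exists.

By (8) and Markov's inequality, the probability that $S$ fails a test of size $\ell$ is at most
$$\binom k\ell e^{\lambda\ell L}e^{-\ell(\Lambda'+2\xi\Lambda)}\le e^{\ell(1-2\xi\Lambda)}.\tag{10}$$

**Step 5: Incorrect sets in class 3.** Suppose that $S'=(S\setminus T)\cup T'$ is admissible, where $T\subseteq S$ and $T'\subseteq S^c$ have size $\ell$. Then $\Xi(T',B(S\setminus T))>\ell L$, so at least one of the following holds:
$$\Xi(T',B(S))>\ell L-\xi\ell\Lambda,\tag{11}$$
$$\Xi(T',B(S\setminus T))-\Xi(T',B(S))>\xi\ell\Lambda.\tag{12}$$
Event (11) does not involve $T$. By (8) and the identity $\Lambda'+(1-\lambda)L=\Lambda$, the probability that it holds for some $T'$ is at most
$$\binom p\ell e^{-(1-\lambda)\ell L+\xi\ell\Lambda}e^{-\ell(\Lambda'+2\xi\Lambda)}\le e^{\ell(1-\xi\Lambda)}.$$

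For (12), fix $T$ and $T'$ and consider one measurement. Let $R_1$ and $R_2$ be the values of $R$ that use $B(S\setminus T)$ and $B(S)$. Both sets are contained in the set $B^+$ of the $k-m+\ell$ smallest elements of $S$. Define
$$R^+=\prod_{j\in T'}r_{m-\ell}\big(X_j,(Y,X_{B^+})\big).$$
Given $(X_S,Y)$, each of $R_1,R_2,R^+$ is a product density in $X_{T'}$. For $i=1,2$, the expected relative entropy of $R^+$ with respect to $R_i$ is $\ell(J_{m-\ell}-J_m)\le\delta$. The triangle inequality for Hellinger distance therefore gives $\mathbb E(\sqrt{R_1}-\sqrt{R_2})^2\le4\delta$.

The variable $\Delta=\log\bar R_1-\log\bar R_2$ has mean zero, since $R_1$ and $R_2$ have the same law. It satisfies $|\Delta|\le2\log\Lambda$ and $|\Delta|\le2\sqrt\Lambda\,|\sqrt{R_1}-\sqrt{R_2}|$. With the constant $\mu=3/\xi$, Taylor's theorem gives
$$\mathbb Ee^{\mu\Delta}\le1+8\mu^2\Lambda^{2\mu+1}\delta=1+o(\ell/n).$$
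Thus (12) has probability at most $e^{-3\ell\Lambda+o(\ell)}$. There are at most $e^{2\ell(\Lambda+1)}$ pairs $(T,T')$.

An error requires that $S$ be inadmissible, that an incorrect set at a distance in class 1 or 2 be at least as likely as $S$, or that an incorrect set at a distance in class 3 be admissible. Steps 1, 4 and 5 give $P_e\le\sum_{\ell\ge1}e^{-\Omega(\ell L)}\to0$. ∎

### C. Proof of Theorem 1: Converse

#### 1) Initial non-asymptotic bound

Fix $1\le m\le k$. Let $H$ be a uniformly random $m$-subset of $S$, and let $A=S\setminus H$. Put $Z^{(t)}=(Y^{(t)},X_A^{(t)})$ and
$$V_j=\sum_{t=1}^n\log r_m(X_j^{(t)},Z^{(t)}),\qquad N=\sum_{j\notin S}\min\Big\{1,\frac{k-m+1}{p-k}\,e^{V_j}\Big\}.$$
Thus $N$ is a weighted count of the irrelevant variables that appear relevant when $H$ is hidden.

**Lemma 4.** *For any symmetric model, any decoder, and any $\gamma,N_0>0$,*
$$1-P_e\le\mathbb P[\imath_m^n>\gamma]+\mathbb P[N<N_0]+\frac2p+\frac{2+\log_2(p^2e^\gamma)}{N_0}.$$

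*Proof.* Condition on $H$. For $B\subseteq H^c$ of size $k-m$ or $k-m+1$, let
$$w(B)=\binom{p-m}{|B|}^{-1}\prod_tW_{k-|B|}\big(Y^{(t)}|X_B^{(t)}\big),\qquad\Sigma=\sum_Bw(B).$$
Let $\int$ denote averaging over $\mathbf X_{H^c}$ and integration over $\mathbf Y$. Then $w(A)$ is the joint density of $(A,\mathbf X_{H^c},\mathbf Y)$, and $\int\Sigma=2$. Define the event $\mathcal E=\{w(A)\ge\Sigma/(pe^\gamma)\}$.

Let $\mathbb P'$ be the law under which $\mathbf X_H$ is replaced by an independent copy. Under $\mathbb P$, the variable $\log(d\mathbb P/d\mathbb P')$ is a sum of $n$ independent copies of $\imath_m$, and we identify it with $\imath_m^n$. For each observation, only one value of $A$ is decoded correctly. Hence
$$\mathbb P[\hat S=S,\ \imath_m^n\le\gamma,\ \mathcal E^c]\le e^\gamma\,\mathbb P'[\hat S=S,\ \mathcal E^c]\le e^\gamma\int\frac\Sigma{pe^\gamma}=\frac2p.$$

Since $w(A\cup\{j\})/w(A)=\frac{k-m+1}{p-k}e^{V_j}$, we also have
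$$\mathbb E[N\mathbf 1_{\mathcal E}]=\int\sum_{\substack{|A|=k-m\\ w(A)\ge\Sigma/(pe^\gamma)}}\ \sum_{j\notin A\cup H}\min\{w(A),w(A\cup\{j\})\}.$$
The terms with $w(A\cup\{j\})<w(A)/p$ contribute at most $\Sigma$ to the integrand. Every other term corresponds to a hypercube edge with both endpoints in $\mathcal V=\{B:w(B)\ge\Sigma/(p^2e^\gamma)\}$. When $\Sigma>0$, we have $|\mathcal V|\le p^2e^\gamma$.

The edge-isoperimetric inequality [19] states that $v$ vertices of a hypercube span at most $\frac12v\log_2v$ edges. Apply it to $\{B\in\mathcal V:w(B)>x\}$ and integrate over $x>0$. This bounds the remaining terms by $\frac12\Sigma\log_2(p^2e^\gamma)$. Therefore $\mathbb E[N\mathbf 1_{\mathcal E}]\le2+\log_2(p^2e^\gamma)$. Markov's inequality now bounds $\mathbb P[\mathcal E,\ N\ge N_0]$, which completes the proof. ∎

#### 2) Completion of the proof

Let $n\le(1-\eta)n^*$. By passing to subsequences, we may treat two cases separately.

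Suppose first that $n\le(1-\eta/2)kL/I_k$. By [1, Thm. 2], for every $\gamma$,
$$1-P_e\le\mathbb P[\imath_k^n>\gamma]+e^\gamma\Big/\binom pk.$$
Take $\gamma=(1-\eta/4)kL$. Both terms vanish, by Lemma 1, Chebyshev's inequality and the bound $\binom pk\ge e^{kL}$.

Otherwise, a maximizer $\ell$ in (2) satisfies $n_\ell>(1+\eta/2)n_k$. By Lemma 2(e), $\log\frac k\ell>\epsilon_0\Lambda$ for some constant $\epsilon_0\in(0,1)$, where again $\Lambda=\Lambda_\ell$. We apply Lemma 4 with
$$m=\ell\lceil\Lambda^2\rceil,\qquad\gamma=\ell\Lambda^5,\qquad N_0=\ell e^{\epsilon\Lambda},\qquad\epsilon=\eta\epsilon_0/20.$$
Note that $\frac14\log^2p\le m=o(k)$. Since $N_0=\ell^{1-\epsilon}p^\epsilon\ge p^\epsilon$ and $\gamma=o(N_0)$, the last two terms in Lemma 4 vanish.

For all $\lambda$, the inequality $n\le(1-\eta)n_\ell$ gives
$$n\psi_m(\lambda)\le\frac{n\Psi_\ell(\lambda)}\ell\le(1-\eta)\Big(\log\frac k\ell+\lambda L\Big)\le\Lambda.\tag{13}$$
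By Lemma 2(a)–(c), $nI_m\le\frac m\ell\,C\Lambda\, n\Psi_\ell(\frac12)\le C\ell\Lambda^4$. The negative part of $\imath_m^n$ has mean at most one, because $\mathbb Ee^{-\imath_m^n}\le1$. Markov's inequality therefore gives $\mathbb P[\imath_m^n>\gamma]\to0$.

It remains to show that $N\ge N_0$ with high probability. Given $\mathbf Z=(Z^{(t)})_{t\le n}$, the variables $V_j$ with $j\notin S$ are i.i.d. We use the tilting argument of Shannon, Gallager and Berlekamp [20]. For $0<\tau<1$, let
$$\varphi(\tau)=\log\mathbb E\big[e^{\tau(V_j-L)}\mid\mathbf Z\big]=\sum_t\log\big(1-u_{m,1-\tau}(Z^{(t)})\big)-\tau L.$$
This function is convex and non-positive.

Since $n\le Cp\log p$, Lemma 2(d) shows that, with high probability, all $n$ copies of $K_m$ are at most $\log^{3/2}p$. On this event $u_{m,1-\tau}(Z^{(t)})=o(1)$, uniformly in $t$ and $\tau$. For fixed $\tau$, the sum $\sum_tu_{m,1-\tau}(Z^{(t)})$ has mean $n\psi_m(1-\tau)$ and variance at most $\Lambda$. By (13), with high probability,
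$$\varphi(\tau)\ge-D-o(\Lambda),\qquad D:=(1-\eta)\log\frac k\ell+L\le\Lambda.$$
Taking $\tau=\frac12$ and using (5), we get $-4\Lambda\le\varphi\le0$ on $(0,1)$. Hence $\varphi$ is $(4\Lambda/\epsilon)$-Lipschitz on $[\epsilon,1-\epsilon]$. A fixed finite grid now shows that, with high probability,
$$\min_{[\epsilon,1-\epsilon]}\varphi\ge-D-\epsilon\Lambda.\tag{14}$$

Let $\tau$ attain this minimum, and tilt the conditional law of $V_j$ by $e^{\tau V_j}$. Under the tilted law, $V_j-L$ has mean $\varphi'(\tau)$ and variance $\varphi''(\tau)$. We have $\min\{1,e^x\}=e^{\tau x-\omega(x)}$, where $\omega(x)=\max\{\tau x,(\tau-1)x\}$ is 1-Lipschitz. Jensen's inequality gives
$$\log\mathbb E\big[\min\{1,e^{V_j-L}\}\mid\mathbf Z\big]\ge\varphi(\tau)-\omega(\varphi'(\tau))-\sqrt{\varphi''(\tau)}.\tag{15}$$

If $\tau$ is an interior point, then $\varphi'(\tau)=0$. If $\tau=\epsilon$, comparison with the chord to $\frac12$ gives $0\le\varphi'(\tau)\le16\Lambda$. If $\tau=1-\epsilon$, then similarly $-16\Lambda\le\varphi'(\tau)\le0$. In every case, $\omega(\varphi'(\tau))\le16\epsilon\Lambda$.

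For the variance, note that $r^\tau\log^2r\le C(\sqrt r-1)^2$ for all $r\ge0$ and $\tau\in[\epsilon,1-\epsilon]$, with $C$ depending on $\epsilon$. The normalizing constant of each tilted measurement is $1-o(1)$. Therefore
$$\varphi''(\tau)\le C\sum_tu_{m,1/2}(Z^{(t)})\le C|\varphi(\tfrac12)|\le C\Lambda.$$

By (14), the right-hand side of (15) is thus at least $-D-18\epsilon\Lambda$. Since $pe^{-D}=\ell(k/\ell)^\eta\ge\ell e^{20\epsilon\Lambda}$, with high probability we have
$$\mathbb E[N\mid\mathbf Z]\ge\tfrac14\,p\,e^{-D-18\epsilon\Lambda}\ge\tfrac14\,\ell e^{2\epsilon\Lambda}.$$
Given $\mathbf Z$, the variable $N$ is a sum of independent terms in $[0,1]$, so its variance is at most its mean. Chebyshev's inequality gives $\mathbb P[N<N_0]\to0$, and hence $P_e\to1$. ∎

### D. Proof of Theorem 2

For $V\subseteq S$, let $\mathcal L_\beta(V)$ be the density of $\mathbf Y$ given $\beta$ and the columns $\mathbf X_V$, each matched with its true coefficient. By Lemma 1 and Bernstein's inequality, a deviation of any fixed multiple of $kL$ in $\log(\mathcal L_\beta(S)/\mathcal L_\beta(V))$ has probability $e^{-\Omega(kL)}$. This holds uniformly over values of $\beta$ satisfying the bound in [A3]. There are only $2^k$ subsets, so with high probability
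$$\log\mathcal L_\beta(S\setminus T)=\log\mathcal L_\beta(S)-nI_T(\beta)+o(kL)\quad\text{for all }T\subseteq S.\tag{16}$$
We repeatedly use the following consequence of Markov's inequality.

$(\ast)$ *With high probability, $e^{O(k)}$ non-negative variables of mean at most one are all at most $e^{O(k)}$.*

#### 1) Achievability

For any set $B$ with $|B|\le k$, let $\mathcal L(B)$ be the density of $\mathbf Y$ given $|B|$ of the relevant columns, evaluated at $\mathbf X_B$. Here $\beta$ and the other columns are averaged out. The decoder chooses $\hat B$ to maximize $\log\mathcal L(B)-|B|L$, and extends it arbitrarily to a $k$-set.

Condition on $S$. For $V\subseteq S$ and $j\le k-|V|$, the sum of $\mathcal L(V\cup U)/\mathcal L(V)$ over the $j$-sets $U\subseteq S^c$ has mean at most $p^j/j!\le e^{k+jL}$. By $(\ast)$, the score of every $B$ exceeds that of $B\cap S$ by at most $O(k)$.

Next, for $V\subseteq S$, both of the variables
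$$\frac{\mathcal L(V)}{\mathcal L_\beta(V)}\qquad\text{and}\qquad\frac{\mathcal L_\beta(V)/\mathcal L(V)}{\mathcal L_\beta(S)/\mathcal L(S)}$$
have mean at most one. Indeed, each is a ratio of densities with the true conditional density in the denominator: that of $\mathbf Y$ in the first, and that of $\beta$ in the second. The positive part of $\log(\mathcal L_\beta(S)/\mathcal L(S))$ has mean at most $I(\beta;\mathbf Y|\mathbf X_s)+1=o(kL)$. By $(\ast)$, with high probability $\log\mathcal L(V)=\log\mathcal L_\beta(V)+o(kL)$ for all $V\subseteq S$.

Combining these facts with (16), we see that $\ell=|S\setminus\hat B|$ satisfies
$$\ell L-nf_\beta(\ell)\ge\max_{\ell'}\{\ell'L-nf_\beta(\ell')\}-o(kL).$$
Suppose that $n\sigma_\beta(d)\ge(1+\eta)L$ and $\ell>d$. By (4), some $\ell'\le d$ satisfies $n(f_\beta(\ell)-f_\beta(\ell'))\ge(1+\eta)(\ell-\ell')L$. Hence $\ell\le d+o(k)$, which proves (i).

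#### 2) Converse

We combine the coefficient-dependent genie of [1] with the planting argument of [17], which is also used in [16]. Generate the model by placing $\beta_i$ at position $\pi(i)$, where $\pi$ is a uniformly random injection from $s$ into $\{1,\dots,p\}$. Condition on a value $\beta=b$ that satisfies the bound in [A3] and $n\sigma_b(d)\le(1-\eta)L$. All estimates below are uniform in such $b$.

Choose $T\subseteq s$ to maximize $(1-\eta/2)|T|L-nI_T(b)$, and let $\ell=|T|$. By (4), we have $\ell>d$. Comparing $T$ with its subsets gives
$$n\big(I_T(b)-I_{T\setminus U}(b)\big)\le(1-\eta/2)|U|L\quad\text{for all }U\subseteq T.\tag{17}$$

Reveal $b$ and the restriction of $\pi$ to $s\setminus T$. The set $H=\pi(T)$ is uniform among the $\ell$-subsets of the $p-k+\ell$ remaining positions. For a set $B$ of at most $\ell$ such positions, let $\mathcal L'(B)$ be the density of $\mathbf Y$ when the revealed columns keep their coefficients, $B$ is matched by a uniformly random injection into $T$, and the other relevant columns are averaged out.

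The posterior probability of an $\ell$-set $B$ is $\mathcal L'(B)/\Sigma$, where $\Sigma=\sum_{|B|=\ell}\mathcal L'(B)$. For $U\subseteq T$, each of the following has mean at most one:
$$\frac{\binom{p-k+\ell}\ell\mathcal L'(\emptyset)}\Sigma,\qquad\frac{\sum_{|B|=\ell,\ B\cap H=\pi(U)}\mathcal L'(B)}{\binom{p-k}{\ell-|U|}\mathcal L'(\pi(U))},\qquad\frac{\mathcal L'(\pi(U))}{\mathcal L_b(S\setminus\pi(T\setminus U))}.$$
The first and third are density ratios with the true conditional density of $\mathbf Y$ in the denominator. For the second, average over the columns outside $S$. We also have $\mathcal L'(\emptyset)=\mathcal L_b(S\setminus H)$ and
$$\binom{p-k}{\ell-|U|}\Big/\binom{p-k+\ell}\ell\le\Big(\frac\ell{p-k+\ell}\Big)^{|U|}\le e^{-|U|L}.$$
By $(\ast)$, (16) and (17), with high probability the posterior mass of $\{B:B\cap H=\pi(U)\}$ is at most $\exp(-\eta|U|L/2+o(kL))$ for every $U$. Summing over $U$ shows that a posterior sample $B$ satisfies $\mathbb E|B\cap H|=o(k)$.

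Let $P_j$ be the posterior probability that $j\in H$. Given the decoder's information, $B$ and $H$ are independent and identically distributed, so $\mathbb E\sum_jP_j^2=o(k)$. An output with $|\hat S|>2k$ is always an error, so we may assume $|\hat S|\le2k$. Then
$$\mathbb E|\hat S\cap H|=\mathbb E\sum_{j\in\hat S}P_j\le\Big(2k\,\mathbb E\sum_jP_j^2\Big)^{1/2}=o(k).$$
Since $|H|>d$, we have $|S\setminus\hat S|>d-\epsilon k$ with high probability. Averaging over $b$ proves (ii). ∎

## VI. Conclusion

We have obtained matching achievability and converse bounds for exact recovery in symmetric models, and for partial recovery with random coefficients, throughout the sublinear regime. Three questions are not addressed: exact recovery with unequal unknown coefficients, models whose information per measurement vanishes or diverges, and measurement matrices that are not i.i.d. Our decoders use exhaustive search, and we make no claim about efficient recovery.

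## Appendix A: Proofs of the Preliminary Lemmas

**Proof of Lemma 1.** The first bound holds for any density ratio with the true density in the denominator. For the second, let $\imath_{[V]}=\log(P(Y|X_V)/P(Y))$. Then $\mathbb Ee^{a\imath_{[V]}}$ is the $(1+a)$-th moment of $P(Y|X_V)/P(Y)$ when $X_s$ and $Y$ are independent. By Jensen's inequality it is largest for $V=s$. Since also $\mathbb Ee^{-a\imath_{[V]}}\le1$, we get $\mathbb Ee^{a|\imath_{[V]}|}\le C_0+1$. Now write $\imath'=\imath_{[U\cup V]}-\imath_{[V]}$ and apply Cauchy–Schwarz. ∎

**Proof of Lemma 2.** (a) By symmetry, $J_m$ and $\psi_m(\lambda)$ are $f$-divergences between the law of $(X_1,Z_m)$ and the product of its marginals. Since $Z_{m+1}$ is a function of $Z_m$, data processing gives monotonicity. Concavity is immediate from the definition, and the upper bound follows from $1-e^{-x}\le x$.

(b) The first claim follows from Lemma 1 and the inequality $e^{-x}\le1-x+\frac12x^2\max\{1,e^{-x}\}$. For the second, we use
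$$r\log r-r+1\le(2+\max\{0,\log r\})(\sqrt r-1)^2.$$
This follows from Taylor's theorem in $v=\sqrt r$, since the second derivative of the left side is $4+4\log v$. Set $r=e^{\imath_\ell}$, and integrate with $X_1,\dots,X_\ell$ independent of $Z_\ell$. For any $x>0$, we obtain
$$I_\ell\le2(2+x)(1-\mathbb Ee^{-\imath_\ell/2})+\mathbb E[(2+\imath_\ell)\mathbf 1\{\imath_\ell>x\}].$$
By Lemma 1, taking $x=C\Lambda_\ell$ makes the last term at most $e^{-2\Lambda_\ell}$. This is at most $I_\ell/2$, since $I_\ell\ge c_0e^{-\Lambda_\ell}$.

(c) For $0\le i\le\ell$, let $x_i=\exp(-\sum_{m=\ell-i+1}^\ell\jmath_m)$. This is a supermartingale for the filtration generated by $Z_\ell,Z_{\ell-1},\dots,Z_0$, and
$$\mathbb E[x_i^\lambda-x_{i+1}^\lambda\mid Z_{\ell-i}]=x_i^\lambda\,u_{\ell-i,\lambda}(Z_{\ell-i}).$$
Stop it the first time it is at least $x_*=\lambda^{-2/(1-\lambda)}$, or at time $\ell$ if this never happens. Call the stopped value $x$. Summing the increments gives $D:=1-\mathbb Ex^\lambda\le x_*^\lambda\Psi_\ell(\lambda)$. Since $\mathbb Ex\le1$ and $1-\lambda+\lambda x-x^\lambda\ge0$,
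$$D\ge\mathbb E[1-\lambda+\lambda x-x^\lambda]\ge\frac{1-\lambda}\lambda\,\mathbb E[x^\lambda\mathbf 1\{x\ge x_*\}].$$
Therefore $1-\mathbb Ex_\ell^\lambda\le D+\mathbb E[x^\lambda\mathbf 1\{x\ge x_*\}]\le D/(1-\lambda)$.

(d) We have $u_{m,\lambda}(Z_m)\le\mathbb E[\jmath_m|Z_m]$, and the right side is the relative entropy of $P_{X_m|Z_m}$ with respect to $P_X$. Similarly, $K_m$ is the relative entropy of $P_{X_1,\dots,X_m|Z_m}$ with respect to $P_X^m$. Relative entropy with respect to a product measure is at least the sum of the marginal relative entropies, which are equal here. The moment bound follows from Jensen's inequality and Lemma 1.

(e) For small fixed $\lambda$, parts (a)–(c) give
$$n_\ell\le\kappa(\lambda)\,k\,\frac{\lambda^{-1}\log(k/\ell)+L}{I_k-C\lambda}.$$
This proves $n_\ell\le Ck\Lambda_\ell$. Since $\kappa(\lambda)\to1$ as $\lambda\to0$ and $\Psi_k(\lambda)\le\lambda I_k$, it also gives $n_k=kL/I_k$. For the last claim, choose first $\lambda$ and then $\epsilon_0$ sufficiently small. ∎

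**Proof of Lemma 3.** Fix the set $S\setminus S'$ and condition on $(\mathbf X_S,\mathbf Y)$. Apply Markov's inequality to the likelihood ratio raised to the power $1/(1+\rho)$. Then take a union bound over $S'\setminus S$, use $\min\{1,x\}\le x^\rho$, and average. Summing over $S\setminus S'$ gives the bound $\binom k\ell\binom p\ell^\rho(1-d_\ell)^n$, where
$$1-d_\ell=\int\mathbb E\big[v_\ell^{1+\rho}\big]\,dy=\mathbb E\Big[\mathbb E\big[e^{-\rho\imath_\ell/(1+\rho)}\mid Z_\ell\big]^{1+\rho}\Big].$$
Here $v_\ell$ is $W(y|X_s)^{1/(1+\rho)}$ averaged over $X_1,\dots,X_\ell$. Jensen's inequality gives $1-d_\ell\le\mathbb Ee^{-\rho\imath_\ell}$.

Latała and Oleszkiewicz [21] showed that, for $0<\rho\le1$, the functional $v\mapsto\mathbb Ev^{1+\rho}-(\mathbb Ev)^{1+\rho}$ is convex on non-negative random variables. The increment $d_\ell-d_{\ell-1}$ is this functional applied to $v_{\ell-1}$ in the variable $X_\ell$, integrated over the other variables and $y$. By convexity, averaging $v_{\ell-1}$ over $X_{\ell+1}$ first cannot increase it. By symmetry, doing so gives $d_{\ell+1}-d_\ell$. Thus $d_\ell$ is concave in $\ell$ with $d_0=0$, and $d_\ell\ge\frac\ell kd_k$. ∎

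## Appendix B: Proofs for Specific Models

**Proof of Proposition 1.** For the upper bound, Lemma 2(e) allows us to consider only $\ell\le m:=\lceil k/\log k\rceil$. For such $\ell$ and any fixed $\lambda$, Lemma 2(a) gives $n_\ell\le(\log k+\lambda L)/\psi_m(\lambda)$.

For the lower bound, $\ell=k$ gives the first term of (3). Now take $\ell=\lceil\log k\rceil$. By monotonicity and (5),
$$k\psi_\ell(\lambda)\le\frac k\ell\Psi_\ell(\lambda)\le k\psi_{\lceil\sqrt\ell\rceil}(\lambda)+O(\ell^{-1/2}).$$
Hence $\frac k\ell\Psi_\ell\to\Gamma$, and by concavity the convergence is uniform on each $[\epsilon,1-\epsilon]$. By (5), restricting $\lambda$ to this interval increases $n_\ell$ by a factor of at most $1+O(\epsilon)$. Letting $\epsilon\to0$ gives the second term. ∎

For the corollaries, define
$$h_\lambda(v,w)=(1-\lambda)v+\lambda w-v^{1-\lambda}w^\lambda.$$
By (5), $0\le h_\lambda(v,w)\le(\sqrt v-\sqrt w)^2$. For a finite alphabet, $\psi_m(\lambda)=\mathbb E\sum_yh_\lambda(W_{m-1},W_m)$, where the expectation is over $X_m,\dots,X_k$.

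**Proof of Corollary 1.** Poisson convergence gives $I_k\to I>0$. Let $\varepsilon=\nu/k$ and $m=o(k)$. Condition on $\sum_{i>m}X_i=j$; the law of this sum converges to $\mathrm{Poisson}(\nu)$ in total variation. Put $v_j(y)=\mathbb Eq_{j+N'}(y)$ with $N'\sim\mathrm{Binomial}(m-1,\varepsilon)$, so that $v_j\to q_j$. With $w=(1-\varepsilon)v_j+\varepsilon v_{j+1}$, the contribution of $y$ to $\psi_m(\lambda)$ is
$$\varepsilon h_\lambda(v_{j+1},w)+(1-\varepsilon)h_\lambda(v_j,w).$$
The first term is $\varepsilon(h_\lambda(q_{j+1},q_j)+o(1))$. The second is at most
$$\min\big\{\varepsilon|v_{j+1}-v_j|,\ \varepsilon^2/v_j\big\}.$$
Both terms are $O(\varepsilon)$ uniformly in $j$, including when $m=1$.

When $m\to\infty$, the second term is $o(\varepsilon)$. This is clear if $q_j(y)>0$, or if $q_j(y)=q_{j+1}(y)=0$. In the remaining case, $v_j\ge\mathbb P[N'=1]\,q_{j+1}(y)=\Omega(m\varepsilon)$. Bounded convergence gives $k\psi_m\to\Gamma$, and Proposition 1 applies. ∎

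**Proof of Corollary 2.** In the linear model, an information density at signal-to-noise ratio $v$ has the law of
$$\tfrac12\log(1+v)+\tfrac12\sqrt{\tfrac v{1+v}}\,(G_1^2-G_2^2),$$
where $G_1,G_2$ are independent standard Gaussians. Its exponential moment of order $-\lambda$ is therefore
$$(1+v)^{-\lambda/2}\Big(1-\frac{\lambda^2v}{1+v}\Big)^{-1/2},\qquad|\lambda|\le1.\tag{18}$$
For $\jmath_m$ we have $v=c/(k+c(m-1))$. Hence $k\psi_m(\lambda)\to\lambda(1-\lambda)c/2$ whenever $m=o(k)$.

In the finite-alphabet case, with independent standard Gaussians $G,G',X$, we can write
$$W_{m-1}=\mathbb E\Big[q\Big(y\,\Big|\sqrt{1-\tfrac mk}\,G+\tfrac X{\sqrt k}+\sqrt{\tfrac{m-1}k}\,G'\Big)\Big|\,G,X\Big],\qquad W_m=\mathbb E[W_{m-1}|G].$$
Bounded Fisher information gives $|q'|\le C\sqrt q$. For $m=o(k)$, both expressions tend to $q(y|G)$, and $\sqrt k(W_{m-1}-W_m)\to Xq'(y|G)$. Thus
$$k\,h_\lambda(W_{m-1},W_m)\to\frac{\lambda(1-\lambda)}2\,X^2\,\frac{q'(y|G)^2}{q(y|G)}.$$
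The function $\sqrt{W_{m-1}}$ is $(C/\sqrt k)$-Lipschitz in $X$, so the left side is at most $C(1+X^2)$. Dominated convergence applies.

In both cases, Proposition 1 holds with $I=I(G;Y)>0$ and $\Gamma(\lambda)=\lambda(1-\lambda)\mathcal J/2$. Finally,
$$\inf_{0<\lambda<1}\frac{\theta+\lambda(1-\theta)}{\lambda(1-\lambda)}=\inf_{0<\lambda<1}\Big(\frac\theta\lambda+\frac1{1-\lambda}\Big)=(1+\sqrt\theta)^2.\qquad∎$$
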